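\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\6}{\partial}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
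\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf HKT manifolds with trivial canonical\\[3mm]
bundle and their Lagrangian fibrations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a compact HKT manifold with trivial canonical bundle, fibered
holomorphically in Lagrangian tori without singular fibers. We prove that a
finite cover of $M$ is a nilmanifold with an abelian hypercomplex structure.
Consequently, the Obata holonomy is virtually unipotent, and the quaternionic
Calabi conjecture holds on $M$. The fibers are not assumed to be polarized.
The main step is a rigidity theorem: a compact K\"ahler manifold whose
cotangent bundle contains a lattice of closed holomorphic 1-forms is finitely
covered by a torus. This also determines the K\"ahler bases of smooth
Lagrangian fibrations on arbitrary compact holomorphic symplectic manifolds.
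\end{abstract}

{\small\tableofcontents}

\section{Hypercomplex manifolds and Lagrangian fibrations}

Let $(M,I,J,K)$ be a compact hypercomplex manifold, $\dim_\HH M=n$, and
$\nabla$ its {\bf Obata connection}, the torsion-free connection for which
$I,J,K$ are parallel. All manifolds in this paper are connected. A
quaternionic Hermitian metric $g$ is an {\bf HKT metric} if the $(2,0)$-form
$\Omega=g(J\cdot,\cdot)+\ii g(K\cdot,\cdot)$ on $(M,I)$ is $\6$-closed.

Verbitsky proved that if $M$ has an HKT metric and the canonical bundle of
$(M,I)$ is trivial, then the holonomy of $\nabla$ lies in $SL(n,\HH)$
(\cite[Theorem 2.3]{V1}). In other words, there is a non-zero parallel
$(2n,0)$-form $\Theta$. In the appendix of \cite{V1} he showed that this
applies to nilmanifolds with an {\bf abelian} hypercomplex structure, that is,
a left-invariant one satisfying $[Ix,Iy]=[Jx,Jy]=[x,y]$.

Two problems about these quaternionic Calabi--Yau manifolds stand out. The
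first is to describe them. The known examples are assembled from
hyperk\"ahler manifolds and nilmanifolds (see \cite{Sw}), and one would like to
know whether there are essentially different ones, for instance with holonomy
equal to $SL(n,\HH)$, $n>1$. The second is the {\bf quaternionic Calabi
conjecture} of Alesker and Verbitsky (\cite{AV}). Normalize $\Theta$ so that
$\Omega^n/\Theta>0$. The conjecture says that
\begin{equation}\label{MA}
(\Omega+\6\6_J\phi)^n=e^{F}\Theta
\end{equation}
has a smooth solution for each smooth $F$ with
$\int e^F\Theta\wedge\overline\Theta=\int\Omega^n\wedge\overline\Theta$. It is
known on hyperk\"ahler manifolds (\cite{A}, \cite{DS}), and continuous
solutions exist when $\nabla$ is flat (\cite{GTV}).

Fibrations by tori are a natural place to look for new examples. Locally there
are many of them, since the rigid c-map (\cite{ACD}) produces such hypercomplex
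structures from arbitrary holomorphic data.

\begin{definition}
A {\bf Lagrangian torus fibration} on $M$ is a holomorphic submersion
$\pi:(M,I)\to B$ whose fibers $A$ are compact complex tori of dimension $n$
with $TA\cap J(TA)=0$.
\end{definition}

Lagrangian fibrations on hypercomplex manifolds were studied by Soldatenkov and
Verbitsky. They proved that if $M$ is HKT with holonomy in $SL(n,\HH)$, then
$B$ is K\"ahler (\cite[Remark 3.3, Theorem 3.4]{SV}).

\begin{question}
Which K\"ahler manifolds occur as bases, and what are the total spaces?
\end{question}

When the total space is hyperk\"ahler, the fibers are polarized, $B$ is special
K\"ahler, and it is flat by a theorem of Lu (\cite{Lu}). This argument depends
on positivity. An unpolarized family of tori can have a negative Hodge bundle
(\cite{Bl}), so a priori $B$ could even be of general type. We give a complete
answer.

\begin{theorem}\label{main}
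Let $M$ be a compact HKT manifold with trivial canonical bundle, and
$\pi:(M,I)\to B$ a Lagrangian torus fibration. Then
\begin{description}
\item[(i)] $B$ has a finite \'etale cover which is a complex torus;
\item[(ii)] $M$ has a finite cover which is isomorphic, as a hypercomplex
manifold, to a nilmanifold with an abelian hypercomplex structure;
\item[(iii)] the Obata holonomy of $M$ has a unipotent subgroup of finite index;
\item[(iv)] the quaternionic Calabi conjecture holds for every HKT metric on $M$.
\end{description}
\end{theorem}

The hypercomplex structure is not assumed to be invariant under translations
along the fibers. The theorem rests on a statement about K\"ahler manifolds.

\begin{definition}
A {\bf period lattice} on a complex manifold $B$ of dimension $n$ is a locally
constant sheaf $\Lambda$ of closed holomorphic 1-forms, with stalk $\Z^{2n}$,
whose values at every point $b$ form a lattice in $\Lambda^{1,0}_bB$.
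\end{definition}

\begin{theorem}\label{lattice}
A compact K\"ahler manifold with a period lattice $\Lambda$ has a finite \'etale
cover which is a complex torus, and on which $\Lambda$ has unipotent monodromy.
\end{theorem}

The real parts of the sections of $\Lambda$ define an integral affine structure
with pluriharmonic coordinates. The proof shows that this structure is
complete. Thus, for this class of affine manifolds, we obtain the conclusions
predicted by the conjectures of Markus and Auslander.

\begin{corollary}
A compact K\"ahler manifold $B$ is the base of a holomorphic submersion with
connected Lagrangian fibers on a compact holomorphic symplectic manifold,
K\"ahler or not, if and only if $B$ has a finite \'etale cover which is a torus.
\end{corollary}

\begin{proof}
By the Arnold--Liouville theorem, the cotangent bundle of $B$ acts transitively
on the fibers, and the stabilizers form a period lattice. So Theorem
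\ref{lattice} applies. Conversely, if $B$ is a free finite quotient of a torus,
the $(1,0)$-parts of the integral harmonic 1-forms on the torus give a period
lattice $\Lambda$ on $B$. Take $T^*B/\Lambda$.
\end{proof}

The proof of Theorem \ref{lattice} runs as follows. Using theorems of
Campana--Claudon--Eyssidieux and Goldman--Hirsch, we fiber a finite cover of $B$
in tori over a manifold $S$ of general type. Suppose that $\dim S>0$. The affine
structure forces the Euler class and the Pontryagin classes of $S$ to vanish.
The first vanishing gives $\chi(S)=0$, and the second gives $\chi(\cO_S)\neq0$.
An $L^2$-vanishing theorem, proved in Section \ref{L2}, shows that these two
conclusions are incompatible.

\begin{remark}
The two problems above are solved here only for manifolds with a Lagrangian
torus fibration. In particular, we do not prove the quaternionic Calabi
conjecture in general. Parts (i)--(iii) fail if singular fibers are allowed, as
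an elliptic K3 surface shows. Part (i) also fails without the HKT condition, by
the examples in \cite{SV}.
\end{remark}

\section{The period lattice of a Lagrangian fibration}

We call a 2-form on $M$ {\bf invariant} if it is preserved by $I$, $J$ and $K$.
Equivalently, it has type $(1,1)$ for each of them.

\begin{lemma}\label{inv}
If $f$ is the real part of a local holomorphic function on $(M,I)$, then
$d(df\circ q)$ is invariant for every quaternion $q$.
\end{lemma}

\begin{proof}
For $q=1,I$ this form vanishes. The symmetric tensor $H=\nabla df$ satisfies
$H(Ix,Iy)=-H(x,y)$. Therefore $d(df\circ J)(x,y)=H(x,Jy)-H(Jx,y)$ is preserved
by $I$ and by $J$. The case $q=K$ is the same.
\end{proof}

\begin{lemma}\label{vol}
Assume that the holonomy lies in $SL(n,\HH)$. Let $\cH$ be a real vector space of
1-forms on a connected open set, preserved by $I,J,K$ and mapped isomorphically
onto each cotangent space. For $L\in\{I,J,K\}$, let $\Theta_L$ be a non-zero
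parallel $(2n,0)$-form on $(M,L)$. Then the line $\Lambda^{2n}\cH^{1,0}_L$ is
spanned by $r\Theta_L$ for a positive function $r$.
\end{lemma}

\begin{proof}
In the trivialization given by $\cH$, parallel transport along a path is an
element of $GL(n,\HH)$. This group acts on $(2n,0)$-forms by positive numbers.
\end{proof}

\begin{proposition}\label{periods}
Assume that the holonomy of $M$ lies in $SL(n,\HH)$, and let $\pi:(M,I)\to B$ be a
Lagrangian torus fibration. Then $R^1\pi_*\cO_M\cong\Omega^1_B$, and $B$ has a
period lattice isomorphic to $R^1\pi_*\Z$.
\end{proposition}

\begin{proof}
Let $z_1,\dots,z_n$ be coordinates on a ball $U\subset B$, and $A$ the fiber over
$b\in U$. By Lemma \ref{inv}, the $(0,1)$-forms $Jdz_i$ are
$\overline\6$-closed. Put $\eta_i=Jdz_i|_A$, and let $\theta$ be the holomorphic
volume form $\Theta/(dz_1\wedge\dots\wedge dz_n)$ on $A$. Since
$TA\cap J(TA)=0$, the forms $\Re dz_i$ are a basis of $T^*M$ over $\HH$. By Lemma
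\ref{vol}, $\eta_1\wedge\dots\wedge\eta_n$ is a non-zero constant times
$r\overline\theta$, with $r>0$. Hence
\begin{equation}\label{nonzero}
\int_A\theta\wedge\eta_1\wedge\dots\wedge\eta_n\neq0.
\end{equation}
So the $\eta_i$ are a basis of $H^{0,1}(A)$, and $\alpha\mapsto[J\pi^*\alpha]$ is
an isomorphism $\Omega^1_B\to R^1\pi_*\cO_M$.

Let $\mathcal Y$ be the derivation of the exterior algebra which equals $J$ on
$(1,0)$-forms and $0$ on $(0,1)$-forms. The form $\Phi=\mathcal Y^{n-1}\Theta$ is
parallel, hence closed. It has type $(n+1,n-1)$, so it restricts to zero on the
fibers. For a closed real 1-form $a$ on $\pi^{-1}(U)$, put
\[
\xi(a)=\pi_*(\Phi\wedge a).
\]
This is a closed $(1,0)$-form on $U$, and is therefore holomorphic. It depends only
on the class of $a$, because $\xi(df)=\pm d\pi_*(f\Phi)=0$. Its value at $b$ on
$\6/\6z_i$ is
\[
\pm(n-1)!\int_A\theta\wedge\eta_1\wedge\dots\wedge\widehat{\eta_i}\wedge\dots
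\wedge\eta_n\wedge a^{0,1}.
\]
By \eqref{nonzero}, these integrals are the coordinates of $[a^{0,1}]$ in the
basis $\eta_i$, up to non-zero factors. Since $A$ is a torus, $H^1(A,\Z)$ is a
lattice in $H^{0,1}(A)$. Thus $\xi(R^1\pi_*\Z)$ is a period lattice.
\end{proof}

\section{Large local systems and $L^2$-cohomology}\label{L2}

A local system is {\bf large} if its pullback under every non-constant
holomorphic map from a compact complex manifold has infinite monodromy. In this
section local systems are complex and of finite rank.

\begin{theorem}\label{euler}
Let $S$ be a compact K\"ahler manifold of dimension $s$ with a large local system
$\mathcal V$ whose semisimplification $E$ has discrete monodromy. Then
\[
|\chi(\cO_S)|\leq(-1)^s\chi(S).
\]
\end{theorem}

For projective $S$, Deng and Wang proved that $(-1)^s\chi(S)\geq0$ and
$(-1)^s\chi(\cO_S)\geq0$, without assuming discreteness (\cite{DW1},
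\cite{DW2}). We need the comparison between these two numbers. The proof uses
Gromov's Lefschetz argument (\cite{Gr}), which was applied to harmonic bundles
by Eyssidieux and by Jost and Zuo (\cite{E}, \cite{JZ}). The K\"ahler class is
constructed along the lines of the work on the linear Shafarevich conjecture
(\cite{EKPR}). We treat the non-semisimple part of $\mathcal V$ by means of
twisted $L^2$-Betti numbers.

\subsection{Negligible classes}

Let $\hat S\to S$ be the cover defined by the intersection of all subgroups of
finite index in $\pi_1(S)$. Its Galois group is residually finite. Finitely
generated linear groups are residually finite, so every local system on $S$
becomes trivial on $\hat S$.

A bounded closed form on $\hat S$ acts by multiplication on the reduced
$L^2$-cohomology $\overline H^*_{(2)}(\hat S)$. It acts by zero if it has a
bounded primitive. In particular, $H^2(S,\C)$ acts. We call a class
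{\bf negligible} if it acts by zero. Negligible classes form a vector space
which is stable under complex conjugation.

\begin{lemma}\label{cup}
Let $G$ be a local system, $u\in H^1(S,G)$ and $v\in H^1(S,G^*)$. Then
$\langle v\cup u\rangle\in H^2(S,\C)$ is negligible.
\end{lemma}

\begin{proof}
Boschheidgen and Jaikin-Zapirain proved that twisting by a finite-dimensional
representation of a sofic group multiplies $L^2$-Betti numbers by the dimension
of the representation (\cite{BJ}). Residually finite groups are sofic. Hence
\begin{equation}\label{twist}
b_k^{(2)}(\hat S;G')=\operatorname{rk}G'\cdot b_k^{(2)}(\hat S)
\end{equation}
for every local system $G'$ on $S$. Let $0\to G\to G'\to\C\to0$ be the extension
given by $u$. It induces a weakly exact long sequence in reduced
$L^2$-cohomology (\cite[Theorem 1.21]{Luck}), whose connecting maps $\delta_k$
are the products with $u$. Taking von Neumann dimensions,
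\[
b_k^{(2)}(\hat S;G')=b_k^{(2)}(\hat S;G)+b_k^{(2)}(\hat S)
-\dim\overline{\operatorname{im}\delta_{k-1}}
-\dim\overline{\operatorname{im}\delta_k}.
\]
By \eqref{twist}, all $\delta_k$ vanish. The action of $\langle v\cup u\rangle$
factors through them.
\end{proof}

\subsection{Harmonic bundles}

We recall some facts from \cite{Co} and \cite[\S\S1--2]{Si}. A semisimple flat
bundle $(G,D)$ on a compact K\"ahler manifold has a {\bf harmonic metric}. This
means that
\[
D=\6+\overline\6+\psi+\psi^*,
\]
where $d_A=\6+\overline\6$ is unitary, $\psi$ is a $(1,0)$-form with values in
$\End G$, and $d_A\psi=0=\psi\wedge\psi$. Conversely, a flat bundle with a
harmonic metric is semisimple. Harmonic metrics are compatible with pullbacks
and tensor operations.

The operators $D'=\6+\psi^*$ and $D''=\overline\6+\psi$ satisfy the K\"ahler
identities. A form which is $D'$-exact and $D''$-closed is $D'D''$-exact. A
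1-form is harmonic if and only if it is killed by $D'$ and $D''$. Global flat
sections are killed by $d_A$, $\psi$ and $\psi^*$.

The form
\[
\omega_G=\ii\tr(\psi\wedge\psi^*)
\]
is closed and semipositive, with kernel $\ker\psi$. The $\End G$-valued form
$\psi^c=\ii(\psi-\psi^*)$ is $D$-closed.

The connection $\check D=d_A-\psi-\psi^*$ is also flat, with the same harmonic
metric, and the metric identifies it with the conjugate dual of $D$. Let $u$ be
a harmonic $G$-valued 1-form. Separating the types in $D'u=D''u=0$ shows that
$\check u=u^{1,0}-u^{0,1}$ is harmonic for $\check D$. Therefore
\[
\omega_u=\Re\bigl(\ii\langle u,\check u\rangle\bigr)
=\ii\langle u^{1,0},u^{1,0}\rangle-\ii\langle u^{0,1},u^{0,1}\rangle
\]
is a closed semipositive $(1,1)$-form, and $u$ vanishes on its kernel. By Lemma
\ref{cup}, its class is negligible. Let $\mathcal C$ be the convex cone of finite
sums of forms $\omega_u$, taken over all semisimple local systems on $S$.

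\begin{lemma}\label{split}
Let $Y$ be a compact K\"ahler manifold mapping holomorphically to $S$. If all
harmonic $\End E$-valued 1-forms on $S$ pull back to zero on $Y$, then
$\mathcal V|_Y\cong E|_Y$.
\end{lemma}

\begin{proof}
Let $E=\bigoplus E_i$ be the graded bundle of a composition series of
$\mathcal V$. The connection of $\mathcal V$ has the form
$D+\sum_{k\geq1}\alpha_k$, where $\alpha_k$ takes values in
$\bigoplus_i\Hom(E_{i+k},E_i)$ and
\[
D\alpha_k=-\sum_{i+j=k}\alpha_i\wedge\alpha_j.
\]
We may assume that $D'\alpha_k=0$ for all $k$. Indeed, if this holds for smaller
indices, then $D'\alpha_k$ is $D''$-closed, so $D'\alpha_k=D'D''\gamma=D'D\gamma$.
The gauge transformation $1-\gamma$ replaces $\alpha_k$ by $\alpha_k-D\gamma$ and
does not change the earlier terms.

Now $\alpha_k$ is the sum of a harmonic form and a $D'$-exact form. On $Y$ it is
therefore $D'$-exact. If the earlier terms vanish on $Y$, then $\alpha_k|_Y$ is
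also $D''$-closed. It is then a $D'D''$-exact 1-form, that is, zero.
\end{proof}

\subsection{Construction of a K\"ahler class}

\begin{lemma}\label{positive}
Let $Y$ be a compact K\"ahler manifold, and $Y\to S$ a holomorphic map which is
generically an immersion. There is $\omega\in\mathcal C$ such that the pullback of
$\omega_E+\omega$ is positive definite at some point of $Y$.
\end{lemma}

\begin{proof}
We use induction on $\dim Y$, the case of a point being vacuous. We are free to
replace $Y$ by a finite \'etale cover. It suffices to find $\omega\in\mathcal C$
and a compact complex submanifold $Y'\subsetneq Y$, meeting the locus where
$Y\to S$ is an immersion, such that along $Y'$ the kernel of $\omega_E+\omega$
lies in $TY'$. One then adds the form given by induction for $Y'$.

Let $\Sigma\subset H^1(Y,\C)$ be spanned by the classes $\langle e,u|_Y\rangle$,
where $G$ is a semisimple local system on $S$, $u\in H^1(S,G)$, and
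$e\in H^0(Y,G^*)$. This space is preserved by all field automorphisms of $\C$,
so it is defined over $\Q$. For harmonic $u$, the form $\langle e,u\rangle$ is
harmonic. The section $e$ is also flat for $\check D$, so $\Sigma$ contains the
class of $\langle e,\check u\rangle$. Thus $\Sigma$ is a rational Hodge
substructure. It defines a holomorphic map $a$ from $Y$ to a quotient of its
Albanese torus.

Suppose that $\Sigma\neq0$ on some finite cover. Choose finitely many
$\langle e,u\rangle$ which span $\Sigma$, and let $\omega$ be the sum of the
corresponding forms $\omega_u$. Then $\ker\omega\subset\ker da$, and we take for
$Y'$ a component of a general fiber of $a$.

Suppose now that $\Sigma=0$ on all finite covers. By Selberg's lemma we may
assume that the discrete monodromy group $\Gamma_0$ of $E|_Y$ is torsion-free.
The harmonic metric defines a real analytic map
\[
h:Y\longrightarrow\Gamma_0\backslash GL(N,\C)/U(N),\qquad N=\operatorname{rk}E,
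\]
with $\ker dh=\ker(\psi+\psi^*)$. If $h$ were constant, $E|_Y$ would be trivial.
Since $\Sigma=0$, Lemma \ref{split} would then make $\mathcal V|_Y$ trivial,
which is impossible. So the maximal rank $m$ of $h$ is positive.

We claim that $\ker dh=\ker\psi$ where the rank is $m$. Let $v$ be a local section
of $\ker dh$ there, and put $Z=\psi(v)$. Then $Z^*=-Z$. Since $\psi\wedge\psi=0$,
the endomorphism $Z$ commutes with all values of $\psi$, and hence with those of
$\psi^*$. Applying $\overline\6$ to $[Z,\psi]=0$ and evaluating $\psi$ on $v$
gives $[\overline\6Z,Z]=0$. Taking adjoints, we get $[d_AZ,Z]=0$.

On the dense open set where the eigenvalues of $Z$ have locally constant
multiplicities, it follows that its spectral projections are $d_A$-parallel.
They commute with $\psi$ and $\psi^*$, so they are flat. Let $\mathcal A$ be the
algebra of flat sections of $\End E$ on the universal cover of $Y$ which commute
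with $\psi$ and $\psi^*$. It is closed under adjoints. By analyticity it
contains the flat extensions of these projections. So at each point of our
dense set $Z$ belongs to $\mathcal A$, and it is central there, being a value of
$\psi$.

The monodromy permutes the minimal central projections $e_j$ of $\mathcal A$, and
on a finite cover they become single-valued. The forms $\beta_j=\tr(e_j\psi)$
are holomorphic, and the class of
$\ii(\beta_j-\overline\beta_j)=\tr(e_j\psi^c)$ lies in $\Sigma=0$. Hence
$\beta_j=0$. This gives $\tr(e_jZ)=0$ for all $j$, so $Z=0$, as claimed.

By the Sard--Federer theorem (\cite[3.4.3]{Fe}), the image of the set where $h$ has
rank less than $m$ has zero $m$-dimensional measure. Therefore some fiber of $h$
avoids this set and meets the immersion locus. This fiber is compact and smooth,
with complex tangent spaces $\ker\psi=\ker\omega_E$. We take a suitable component
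as $Y'$, and $\omega=0$.
\end{proof}

\begin{corollary}\label{kahler}
There is a K\"ahler form $\kappa$ on $S$ such that $[\kappa-\omega_E]$ is negligible.
\end{corollary}

\begin{proof}
Choose $c$ in the relative interior of the image of $\mathcal C$ in $H^2(S,\R)$.
For each $\omega\in\mathcal C$ and small $\epsilon>0$, the class
$c-\epsilon[\omega]$ is still in this image. So $[\omega_E]+c$ has a
representative which is at least $\epsilon(\omega_E+\omega)$. By Lemma
\ref{positive}, applied to resolutions, this nef class has positive volume on
every irreducible subvariety. It is K\"ahler by the Demailly--P\u aun theorem
(\cite{DP}).
\end{proof}

\subsection{The vanishing theorem}

\begin{proof}[Proof of Theorem \ref{euler}]
The Higgs bundle $(E,\overline\6,\psi)$ is a sum of stable ones, and multiplying
$\psi$ by $t\in(0,1]$ preserves stability. By \cite[Theorem 1]{Si},
$(E,\overline\6,t\psi)$ has a harmonic metric. If we fix its determinant on each
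stable summand, it depends smoothly on $t$, by the implicit function theorem.
After gauge transformations $g_t$, we obtain flat connections $D_t$ with one
fixed harmonic metric and Higgs fields $\psi_t=t\,g_t\psi g_t^{-1}$. Put
$\omega_t=\ii\tr(\psi_t\wedge\psi_t^*)$.

The forms $\dot D_t$ and $\psi_t^c$ are $D_t$-closed. Since
$\dot\psi_t=\psi_t/t+[\dot g_tg_t^{-1},\psi_t]$ and $\psi_t\wedge\psi_t=0$, we have
$\tr(\dot\psi_t\wedge\psi_t)=0$. Hence
\[
\Re\tr(\dot D_t\wedge\psi_t^c)
=\tr\bigl((\dot\psi_t+\dot\psi_t^*)\wedge\psi_t^c\bigr)=-\dot\omega_t .
\]
By Lemma \ref{cup} and Corollary \ref{kahler}, $[\kappa-\omega_t]$ is negligible for
all $t$.

Choose a $D_t$-flat frame $e_1,\dots,e_N$ on $\hat S$, and put
\[
f_t=\sum_{k=1}^{N}\log|e_1\wedge\dots\wedge e_k|^2 .
\]
Let $v$ be a $(1,0)$-vector and $P=\psi_t(v)$. For a flat section $e$, at a point
where $|e|=1$, the equations $\6e=-\psi_te$ and $\overline\6e=-\psi_t^*e$ give
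\begin{align*}
\6_v\log|e|^2&=-2\langle Pe,e\rangle,\\
\6_v\overline\6_v\log|e|^2&=2|Pe|^2+2|P^*e|^2-4|\langle Pe,e\rangle|^2 .
\end{align*}
Apply this in the exterior powers. We find that $df_t$ is bounded, and that in an
orthonormal basis adapted to the flat flag
\[
\6_v\overline\6_vf_t=2\sum_{i,j}|i-j|\,|P_{ij}|^2 .
\]
A diagonal nilpotent matrix is zero. So, by compactness and homogeneity, there is
$C=C(N)$ such that $|P|^2\leq C\bigl(\sum_{i\neq j}|P_{ij}|^2+r(P)^2\bigr)$, where
$r$ is the spectral radius. Here $r(P)\leq t|\psi(v)|$, and therefore
\[
\omega_t\leq C\bigl(\ii\6\overline\6f_t+t^2\omega_E\bigr).
\]
Fix $t$ so small that $Ct^2\omega_E\leq\kappa/2$. The form
\[
\hat\kappa=(\kappa-\omega_t)+C\ii\6\overline\6f_t
\]
on $\hat S$ is bounded and satisfies $\hat\kappa\geq\kappa/2$. It defines a complete
K\"ahler metric with the same reduced $L^2$-cohomology as $\kappa$.

Both summands of $\hat\kappa$ act by zero on this cohomology. On the other hand,
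multiplication by $\hat\kappa$ preserves $\hat\kappa$-harmonic $L^2$-forms, and is
injective in degrees below $s$. So $\overline H^k_{(2)}(\hat S)=0$ for $k<s$, and by
duality for $k>s$. Atiyah's $L^2$-index theorem (\cite{At}), for the metric
$\kappa$, now gives
\[
0\leq(-1)^s\chi(\cO_S)=h^{0,s}_{(2)}(\hat S)\leq b_s^{(2)}(\hat S)=(-1)^s\chi(S).
\qedhere
\]
\end{proof}

\section{K\"ahler manifolds with a period lattice}\label{affine}

In this section we prove Theorem \ref{lattice}. Let $B$ be a compact K\"ahler
manifold of dimension $n$ with a period lattice, and $\Gamma=\pi_1(B)$. Integrating
a basis of the lattice, we obtain a holomorphic immersion $w:\tilde B\to\C^{2n}$ of
the universal cover. It is equivariant for a homomorphism
\[
\rho:\Gamma\longrightarrow SL(2n,\Z)\ltimes\C^{2n}.
\]
The map $x=\Re w$ is a local diffeomorphism. It is the developing map of an affine
structure with parallel volume, whose holonomy $\rho_\R$ is the real part of
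$\rho$. We shall use two known results.

\begin{theorem}[Goldman--Hirsch, \cite{GH}]\label{GH}
For a compact affine manifold with parallel volume, the Zariski closure of the
affine holonomy group acts transitively on the affine space.
\end{theorem}

\begin{theorem}[{Campana--Claudon--Eyssidieux, \cite[Th\'eor\`eme 4]{CCE}}]\label{CCE}
A compact K\"ahler manifold with a large local system has a finite \'etale cover
which is bimeromorphic to the total space of a smooth family of complex tori over
a projective manifold of general type, possibly a point.
\end{theorem}

We write $H$ for the Zariski closure of $\rho_\R(\Gamma)$ in the affine group of
$\R^{2n}$.

\subsection{The fibration by tori}

The representation $\rho$ is large. Indeed, if its pullback to a compact complex
manifold has finite monodromy, then $w$ is single-valued on a finite cover, and
hence constant. In particular, $B$ contains no rational curves.

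Replace $B$ by a cover as in Theorem \ref{CCE}. Let $X\to S'$ be the resulting
family of tori, of relative dimension $k$. Since $X$ is smooth and $B$ has no
rational curves, the bimeromorphic map $\mu:X\to B$ is holomorphic. It identifies
the fundamental groups. The image of the fundamental group of a fiber is an
abelian normal subgroup $L\subset\Gamma$.

\begin{lemma}
The group $\rho(L)$ is unipotent.
\end{lemma}

\begin{proof}
We argue as in \cite{FGH}. Let $V_1\subset\R^{2n}$ be the largest subspace on which
the linear part of $L$ is unipotent. It is $\Gamma$-invariant. The abelian group $L$
has no non-zero invariant vector in $\R^{2n}/V_1$, so also
$H^1(L,\R^{2n}/V_1)=0$. Its affine action on this quotient thus has a unique fixed
point. This point is fixed by $\Gamma$, and therefore by $H$. By Theorem \ref{GH},
$V_1=\R^{2n}$.
\end{proof}

\begin{lemma}\label{action}
We have $L\cong\Z^{2k}$. The action of $L$ on $\tilde B$ extends to a free action of
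$W=L\otimes\R$, whose orbits project onto the images of the fibers of $X\to S'$.
The homomorphism $\rho|_L$ extends polynomially to $W$, the map $w$ is
$W$-equivariant, and $W$ acts freely on $\R^{2n}$.
\end{lemma}

\begin{proof}
Let $\C^k/L'$ be any fiber, and $f:\C^k\to\C^{2n}$ the map obtained from $w$ and a
lift of $\mu$. The unipotent representation $L'\to L\to\rho(L)$ extends to a real
polynomial homomorphism $\rho$ on $\C^k=L'\otimes\R$. The function $\rho(-z)f(z)$ is
periodic. So the holomorphic map $f$ has polynomial growth, and is a polynomial.
Then $\rho(-z)f(z)$ is a periodic polynomial, which gives
\begin{equation}\label{orbit}
f(z)=\rho(z)f(0).
\end{equation}
If $\lambda\in L'$ maps to zero in $L$, then $f$ is constant in the direction
$\lambda$. For a fiber meeting the locus where $\mu$ is an isomorphism, this forces
$\lambda=0$. Thus $L\cong\Z^{2k}$, and $L'\to L$ is an isomorphism for every fiber.

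The action of $W$ on $\R^{2n}$ is generated by commuting affine vector fields. Pull
them back to $\tilde B$ by $x$. By \eqref{orbit}, the images of straight lines in
the fibers are integral curves. Since $\mu$ is surjective, these vector fields are
complete. They define an action of $W$ which extends that of $L$, and $w$ is
equivariant by \eqref{orbit}.

Stabilizers for the polynomial action of $W$ on $\R^{2n}$ are linear subspaces. At
the image of a point where $\mu$ is an isomorphism, the stabilizer is discrete,
hence zero. The transitive group $H$ normalizes $\rho_\R(W)$, so all stabilizers
are zero. The action on $\tilde B$ is then free as well.
\end{proof}

Let $G$ be the Zariski closure of $\rho(\Gamma)$ in the real algebraic group
$SL(2n,\R)\ltimes\C^{2n}$. It contains $\rho(W)$ as a normal unipotent subgroup. A
faithful algebraic representation of $G/\rho(W)$ gives a linear representation
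$\sigma$ of $\Gamma/L$. Passing to a subgroup of finite index containing $L$, we
assume that the image of $\sigma$ is torsion-free.

\begin{lemma}
The $W$-orbits are the fibers of a holomorphic submersion $p:B\to S$, where $S$ is
a projective manifold of general type and $\pi_1(S)=\Gamma/L$.
\end{lemma}

\begin{proof}
The compact torus $W/L$ acts freely on $\tilde B/L$. So $\tilde B/W$ is a simply
connected manifold, on which $\Gamma/L$ acts properly discontinuously. We check
that this action is free.

Suppose that $\gamma b=\tau b$, with $\gamma\in\Gamma$ and $\tau\in W$. Then $\gamma$
has finite order modulo $L$, so $\rho(\gamma)\in\rho(W)$. Since $W$ acts freely on
$\R^{2n}$, we get $\rho(\gamma)=\rho(\tau)$. The map $\tau^{-1}\gamma$ fixes $b$ and
preserves the local diffeomorphism $x$, so it is the identity. Thus $\gamma$ acts
as $\tau$ everywhere. At a point where $\mu$ is an isomorphism, this shows that
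$\gamma$ preserves a component of the preimage of a fiber in the universal cover
of $X$. Hence $\gamma\in L$.

We obtain a smooth fibration $p:B\to S$. Its vertical bundle is holomorphic on a
dense open set, hence everywhere, so $p$ is a holomorphic submersion. The map $\mu$
induces a bimeromorphic morphism $S'\to S$. Integrating the $(k+1)$-st power of a
K\"ahler form along the fibers shows that $S$ is K\"ahler. Being Moishezon, it is
projective.
\end{proof}

\subsection{The base of the fibration}

\begin{lemma}\label{large}
The local system $\sigma$ on $S$ is large, and its semisimplification has discrete
monodromy.
\end{lemma}

\begin{proof}
The quotient of $G$ by its unipotent radical acts faithfully on the
semisimplification of $\sigma$, and also on the semisimplification of $\R^{2n}$. In
the latter, $\Gamma$ preserves a lattice. This proves discreteness.

Let $Y\to S$ be a non-constant holomorphic map from a compact manifold on which
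$\sigma$ has finite, and hence trivial, monodromy. Put $\hat Y=Y\times_SB$. Then
$\rho(\pi_1\hat Y)\subset\rho(W)$. Let $Z\subset\C^{2n}$ be the Zariski closure of
the image of the universal cover of $\hat Y$ under $w$. It is irreducible, and
$\dim Z\geq k+1$ because $w$ is an immersion. The complex Zariski closure $W_\C$ of
$\rho(W)$ is a unipotent group acting on $Z$.

An invariant regular function on $Z$ gives a holomorphic function on $\hat Y$, so it
is constant. For a unipotent group acting on an irreducible affine variety,
invariant rational functions are ratios of invariant regular functions, they
separate general orbits, and all orbits are closed (see \cite{PV}). Hence $Z$ is a
single $W_\C$-orbit. Its tangent space at a point $w(b)$ is the complex span of
$dw(T_b(Wb))$. But $T_b(Wb)$ is already a complex space of dimension $k$. This
contradicts $\dim Z\geq k+1$.
\end{proof}

\begin{lemma}\label{flat}
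The real vector bundle $TS$ is isomorphic to a flat bundle with a parallel lattice.
\end{lemma}

\begin{proof}
Write $H=R\ltimes U$, with $R$ reductive and $U$ the unipotent radical. Then
$\rho_\R(W)\subset U$. The group $R$ fixes a point $o\in\R^{2n}$, whose stabilizer is
$H_o=R\ltimes U_o$ with $U_o\subset U$.

Let $\mathcal Q$ be the normal bundle of the $W$-orbits in $\R^{2n}=H/H_o$. It is
$H$-equivariant, and $TS$ is the quotient of $x^*\mathcal Q$ by the actions of
$\Gamma$ and $W$. The fiber $\mathcal Q_o$ has an $H_o$-invariant filtration such that
$U_o$ acts trivially on the graded pieces. So $\mathcal Q$ has an invariant
filtration whose graded bundle is $\R^{2n}\times\mathcal Q_o$, with $H$ acting on
$\mathcal Q_o$ through $H/U=R$. Consequently, $TS$ is isomorphic to the flat bundle
with monodromy $\Gamma/L\to R\to GL(\mathcal Q_o)$.

As an $R$-module, $\mathcal Q_o=\R^{2n}/W$, where $R$ acts on $W$ by conjugation.
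Through $\Gamma\to R$, the modules $\R^{2n}$ and $W$ become the semisimplifications
of the $\Gamma$-modules $\Z^{2n}\otimes\R$ and $L\otimes\R$. These are defined over
$\Q$ and have invariant lattices. The second embeds in the first over $\R$. It
therefore embeds over $\Q$, since injectivity is a Zariski open condition on the
space of homomorphisms. The rational quotient has an invariant lattice, and by
semisimplicity it becomes isomorphic to $\mathcal Q_o$ over $\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Suppose that $s=\dim S>0$. By a theorem of Sullivan (\cite{Su1}), an oriented flat
bundle with a parallel lattice has zero real Euler class. So Lemma \ref{flat} gives
$\chi(S)=0$. By Lemma \ref{large} and Theorem \ref{euler}, $\chi(\cO_S)=0$.

On the other hand, Lemma \ref{flat} implies that the real Pontryagin classes of $S$
vanish. The Todd class equals $e^{c_1/2}\hat A$, so
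\[
\chi(\cO_S)=\frac{c_1(S)^s}{2^s\,s!}.
\]
By Lemma \ref{large}, $S$ has no rational curves, so $K_S$ is nef by Mori's theorem.
It is also big, and therefore $c_1(S)^s\neq0$. This is a contradiction.

Hence $S$ is a point, $B$ is a complex torus, and $\rho(\Gamma)=\rho(L)$ is unipotent.
The group $W$ acts simply transitively on $\tilde B$. Its orbits in $\R^{2n}$ are
open, so it also acts simply transitively there. Thus $x$ is a diffeomorphism, and
the affine structure is complete.
\end{proof}

\section{HKT manifolds fibered over a torus}

\subsection{The hypercomplex structure and its holonomy}

\begin{proof}[Proof of Theorem \ref{main} (i)--(iii)]
By \cite{V1} the holonomy lies in $SL(n,\HH)$, and by \cite{SV} the base is K\"ahler.
Proposition \ref{periods} and Theorem \ref{lattice} give (i). After passing to a
finite cover, $B$ is a torus and $R^1\pi_*\Z$ is unipotent. Then $\pi_1(M)$ is a
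torsion-free nilpotent group of rank $4n$.

Let $\cH$ be the space generated over $\HH$ by the pullbacks of constant real 1-forms
on $B$. It has dimension $4n$ and trivializes $T^*M$. By Lemma \ref{inv}, the forms
in $d\cH$ are invariant.

For $L\in\{I,J,K\}$, the algebra $\Lambda^*\cH^{0,1}_L$ consists of
$\overline\6$-closed forms on $(M,L)$. By Lemma \ref{vol}, its top degree pairs
non-trivially with $\Theta_L$. Every non-zero element of an exterior algebra divides
the top one, so this algebra embeds in $H^{0,*}(M,L)$. This has two consequences.
\beg{}in{description}
\item[(a)] An exact form $\beta\in\Lambda^2\cH$ is invariant. Indeed, its $(0,2)$-part
is $\overline\6$-exact for each $L$, and hence zero.
\item[(b)] A real 1-form $\gamma$ with invariant differential is the sum of an element
of $\cH$ and an exact form.
\end{description}
To prove (b), use the Leray spectral sequence and Proposition \ref{periods}:
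\[
h^{0,1}(M,I)\leq h^1(\cO_B)+h^0(\Omega^1_B)=2n.
\]
Thus $\cH\to H^{0,1}(M,I)$ is bijective, and $\gamma=\gamma_0+df+d^cf'$ with
$\gamma_0\in\cH$ and real functions $f,f'$. The form $dd^cf'$ is invariant, so its
trace with respect to a quaternionic Hermitian metric is zero. By the maximum
principle, $f'$ is constant.

Put $\cH_0=0$ and $\cH_{j+1}=\{\gamma\in\cH: d\gamma\in\Lambda^2\cH_j\}$, and let
$\cH_\infty$ be the union of these spaces. By (a) and (b), the inclusion of
$\Lambda^*\cH_\infty$ in the de Rham algebra is surjective on $H^1$ and injective on
$H^2$. It is injective on $H^1$, since non-zero elements of $\cH$ have no zeros. So it
is the 1-minimal model of $M$, and $\cH_\infty$ is dual to the real Malcev Lie algebra
of $\pi_1(M)$ (\cite{Su2}). This gives $\dim\cH_\infty=4n$, that is, $\cH_\infty=\cH$.

The vector fields dual to $\cH$ therefore form a nilpotent Lie algebra $\g$ which
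trivializes $TM$. Since $M$ is compact, it is the quotient of the corresponding simply
connected group by a lattice. The operators $I,J,K$ preserve $\g$, and the invariance
of $d\cH$ says that they are abelian. This proves (ii).

We have $[Lx,y]=-[x,Ly]$ for $L=I,J,K$. Hence the terms $\mathfrak z_j$ of the upper
central series of $\g$ are quaternionic subspaces. The formula
\[
2\nabla_xy=[x,y]+I[Ix,y]-J[x,Jy]+K[Ix,Jy]
\]
for the Obata connection (\cite{So}) shows that
$\nabla_x\mathfrak z_{j+1}\subset\mathfrak z_j$. This proves (iii).
\end{proof}

\subsection{The Monge--Amp\`ere equation}

The last part of Theorem \ref{main} follows by the maximum principle, in the manner
of \cite{A} and \cite{DS}. For a tangent vector $v$, put
\[
\Delta_v=\nabla^2_{v,v}+\nabla^2_{Iv,Iv}+\nabla^2_{Jv,Jv}+\nabla^2_{Kv,Kv}.
\]

\begin{lemma}\label{commute}
Every HKT metric $g$ satisfies $(\Delta_vg)(e,e)=(\Delta_eg)(v,v)$ for all vectors
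$v,e$.
\end{lemma}

\begin{proof}
For a $(1,0)$-vector $a$, write $\nabla'_a=\nabla_{Ja}$. Products of derivatives denote
second covariant derivatives. The Obata curvature $R$ is an invariant 2-form. With the
Bianchi identity, this shows that $R(a,Jb)c$ is symmetric in the $(1,0)$-vectors
$a,b,c$. The equation $\6\Omega=0$ and its conjugate say that the cyclic sums of
$\nabla_a\Omega(b,c)$ and of $\nabla'_a\Omega(b,c)$ vanish. For
$P_{ab}=\nabla_a\nabla'_b-\nabla_b\nabla'_a$, we get
\begin{align*}
P_{ab}\Omega(c,d)
&=\nabla_a\nabla'_c\Omega(b,d)-\nabla_b\nabla'_c\Omega(a,d)-(c\leftrightarrow d)\\
&=-\nabla'_c\nabla_d\Omega(a,b)+\nabla'_d\nabla_c\Omega(a,b)=P_{cd}\Omega(a,b).
\end{align*}
Each curvature term that arises is symmetric in $a,b$ or in $c,d$, and so cancels.
For $a=v-\ii Iv$ and $b=J\overline a$, we have $P_{ab}=-\Delta_v$, and $\Omega(a,b)$ is
a fixed non-zero multiple of $g(v,v)$.
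\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
The oscillation of a solution of \eqref{MA} is bounded by \cite{AV}. It is known that
the continuity method then requires only an upper bound for the Laplacian of $\phi$
(see the introduction of \cite{GV} and the references there). Equivalently, we must
bound the HKT metric $\tilde g$ of $\Omega+\6\6_J\phi$. We may do this on the
nilmanifold covering $M$.

Rescale $\phi$ so that $\tilde g(v,v)=g(v,v)+\Delta_v\phi$. Let $e_1,\dots,e_n$ be a
$\tilde g$-orthonormal quaternionic basis, and put
\[
\tilde\Delta=\sum\Delta_{e_i},\qquad\tau=\sum g(e_i,e_i),\qquad
u=\sqrt{\phi-\inf\phi+1}.
\]
Then $\tilde\Delta\phi=n-\tau$, and $u$ is bounded. Fix $\epsilon>0$, depending only on
this bound, with $32\epsilon\sup u^2\leq1$.

In a left-invariant frame adapted to the subspaces $\mathfrak z_j$, the connection form
of $\nabla$ is strictly triangular. Multiply the vectors of level $j$ by $\delta^j$, and
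let $h$ be the metric for which the new frame is orthonormal. For small $\delta$,
\[
|(\nabla_yh)(v,v)|\leq\epsilon|y|_g\,h(v,v),\qquad
|(\nabla^2_{y,y}h)(v,v)|\leq\epsilon|y|_g^2\,h(v,v).
\]
Differentiating \eqref{MA} twice, and using the concavity of $\log\det$ and Lemma
\ref{commute}, we obtain
\[
(\tilde\Delta\tilde g)(v,v)=\sum_i(\Delta_v\tilde g)(e_i,e_i)\geq\Delta_vF\geq-Ch(v,v),
\]
where $C$ depends only on $h$ and the $C^2$-norm of $F$.

Let $\lambda$ be the maximum of $\tilde g(v,v)/(u\,h(v,v))$ over non-zero vectors. It is
attained at some $v\in T_pM$ with $h(v,v)=1$. Extend $v$ by parallel transport along the
geodesics from $p$, so that $\nabla_yv=\nabla^2_{y,y}v=0$ at $p$. Put $m=h(v,v)$. At $p$
we have $|dm|_{\tilde g}^2\leq4\epsilon^2\tau$ and $\tilde\Delta m\leq4\epsilon\tau$. Hence
\begin{align*}
\tilde\Delta(um)
&\leq\frac{n-\tau}{2u}-\frac{|du|^2_{\tilde g}}{u}
+2|du|_{\tilde g}|dm|_{\tilde g}+4\epsilon u\tau\\
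&\leq\frac{n-\tau}{2u}+8\epsilon u\tau\leq\frac{n-\tau/2}{2u}.
\end{align*}
The function $\tilde g(v,v)-\lambda um$ has a maximum at $p$. It follows that
$\lambda(\tau/2-n)\leq2Cu$ there.

If $\tau\geq2n+2$, this bounds $\lambda$. Otherwise, the eigenvalues of $\tilde g$ at $p$
are bounded from below. By \eqref{MA} they are then bounded from above, which again
bounds $\lambda$. Thus $\tilde g\leq\lambda uh$ is bounded everywhere.
\end{proof}

\section{Appendix. Period lattices on tori}

We check that every period lattice on a torus, with unipotent monodromy, leads to a
manifold of the kind described in Theorem \ref{main}. The construction is the rigid
c-map; its algebraic form is close to those of \cite{BC} and \cite{BD}.

Let $B=W/L$, with complex structure $I$. Identify $W$ with $\R^{2n}$ by $dx$ at the
origin, and write the linear part of $\rho(a)$ as $\exp N_a$. By \eqref{orbit}, the
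Hessian of $x$ at the origin is $(a,b)\mapsto N_ab$. Since $x$ is pluriharmonic,
\begin{equation}\label{algebra}
N_ab=N_ba,\qquad N_{Ia}Ib=-N_ab.
\end{equation}
The operators $N_a$ commute and are nilpotent. On $\g=W\oplus W$, define
\begin{gather*}
[(a,v),(b,v')]=(0,N_av'-N_bv),\\
I(a,v)=(Ia,-Iv),\qquad J(a,v)=(-v,a).
\end{gather*}

\begin{claim}
The nilmanifold $(L\ltimes\Z^{2n})\backslash(W\ltimes\R^{2n})$, with Lie algebra $\g$, is
HKT with trivial canonical bundle. Its projection to $B$ is a Lagrangian torus
fibration.
\end{claim}

\begin{proof}
The operators $I$ and $J$ anticommute, and both are abelian by \eqref{algebra}. The first
assertion therefore follows from the appendix of \cite{V1}. The ideal $0\oplus W$ is
abelian, preserved by $I$, and transversal to its image under $J$. This gives the second
assertion.
\end{proof}

\begin{remark}
The monodromy need not be finite. On $B=\C^2/\Z[\sqrt{-1}]^2$, the forms
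\[
dz_1,\qquad\ii dz_1,\qquad dz_2+z_1dz_1,\qquad\ii dz_2
\]
generate a period lattice with infinite monodromy. So nilmanifolds cannot be replaced
by tori in Theorem \ref{main} (ii).
\end{remark}

\end{document}
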